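\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\s}{\mathbf s}
\newcommand{\um}{\underline{\mathbf m}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\ooo}{\mathcal O}
\newcommand{\uuu}{\mathcal U}
\newcommand{\vvv}{\mathcal V}
\newcommand{\nnn}{\mathcal N}
\newcommand{\sss}{\mathcal S}
\newcommand{\eee}{\mathcal E}
\newcommand{\hhh}{\mathcal H}
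\newcommand{\mmm}{\mathcal M}
\newcommand{\err}{\mathfrak e}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}[section]
\newtheorem{corollary}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{remark}[defin]{Remark}

\begin{document}

\title[Eyring--Kramers law with optimal remainders]{Eyring--Kramers law with optimal remainders for Fokker--Planck type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small eigenvalues of semiclassical Fokker--Planck type operators, possibly non-elliptic, which preserve a Gibbs measure. The Eyring--Kramers law is proved for Lipschitz diffusion coefficients and Morse potentials of class $C^2$, without genericity condition, and the optimal size of its remainder is found in each class of regularity from H\"older to analytic. For analytic coefficients the prefactor is an analytic symbol, and the eigenvalues are obtained with an exponentially small relative error.
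\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

This paper is about the bottom of the spectrum, as $h\to0$, of the real operator
\begin{equation}\label{P}
P=-h\div\circ A\circ h\nabla+\frac12\big(b\cdot h\nabla+h\div\circ b\big)+c
\end{equation}
on $\R^d$. The matrix $A$ is symmetric and nonnegative, and both $P$ and its formal adjoint $P^\dagger$ annihilate a function $e^{-f/h}$. After conjugation by this function, $-P/h$ generates a diffusion with invariant measure $e^{-2f/h}dx$. The basic examples are the Witten Laplacian ($A=1$, $b=0$) and the Kramers--Fokker--Planck operator
\begin{equation}\label{KFP}
v\cdot h\partial_x-\partial_xV\cdot h\partial_v+(-h\partial_v+v/2)\cdot(h\partial_v+v/2),\qquad f=V(x)/2+|v|^2/4 .
\end{equation}
Each local minimum of $f$ produces an exponentially small eigenvalue. The Eyring--Kramers law says that the nonzero ones have the form $z\,h\,e^{-2S/h}a(h)$, with explicit $z$ and $S$ and with $a(h)\to1$.

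For the Witten Laplacian this goes back to \cite{BGK,HKN} in the case of generic Morse functions, and to \cite{Mi} in general. H\'erau, Hitrik and Sj\"ostrand \cite{HHS08,HHS11} treated non-elliptic operators with a supersymmetric structure, and Le Peutrec and Michel \cite{LM} treated non-reversible elliptic ones. The closest work to ours is that of Bony, Le Peutrec and Michel \cite{BLM}. Their Theorem~2 deals with the general operator \eqref{P}, for $C^\infty$ coefficients and generic $f$, and determines $a(h)$ modulo $\ooo(h^\infty)$ by a series $\sum a_jh^j$.

Later papers consider degenerate critical points or coefficients \cite{ABM,De}, and transition times for non-Gibbsian diffusions \cite{Ne}. For the process attached to \eqref{KFP}, Lee, Ramil and Seo \cite{LRS} obtain the leading term of the mean transition time in a $C^2$ double well. In the physics literature, the first $a_j$ are known as finite-barrier corrections \cite{PT}.

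These works do not say how fast the $a_j$ grow, how accurately the series can give the eigenvalues, or how much regularity a given accuracy requires. Exponentially precise expansions are known for other analytic problems, such as the bottom of a Schr\"odinger well \cite{HS} or Bohr--Sommerfeld rules \cite{Du}, but we know of no such result for the prefactors of \eqref{P}. Our purpose is to answer the three questions by one estimate, valid from H\"older to analytic regularity, and to show that it is optimal.

\subsection{Framework and results}

The coefficients of \eqref{P} may depend on $h\in]0,1]$, whereas $A^0$, $b^0$, $c^0$ and $f$ below do not. We assume
\begin{equation}\label{Coeff}\tag{Coeff}
\begin{aligned}
&A=\Sigma^t\Sigma\ \text{ with }\Sigma=\ooo(1)\text{ in }W^{1,\infty}(\R^d),\\
&A-A^0\text{ and }b-b^0\text{ are }\ooo(h)\text{ in }W^{1,\infty}(\R^d),\quad c-c^0=\ooo(h)\text{ in }L^\infty(\R^d),\\
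&b^0\in C^1,\quad c^0\ge0,\quad b^0\text{ and }\sqrt{c^0}\text{ are globally Lipschitz},
\end{aligned}
\end{equation}
and that there is a real function $f\in C^2(\R^d)$ such that
\begin{gather}
e^{-f/h}\in L^2(\R^d),\qquad f(x)\to+\infty\text{ as }|x|\to\infty,\label{Confin}\tag{Confin}\\
P(e^{-f/h})=P^\dagger(e^{-f/h})=0,\label{Gibbs}\tag{Gibbs}\\
\text{the critical points of $f$ are non-degenerate and form a finite set $\uuu$.}\label{Morse}\tag{Morse}
\end{gather}
Let $\uuu^{(k)}$ be the set of critical points of index $k$ and $n_0=\sharp\uuu^{(0)}$. At a point of $\uuu$, we write $A_0$, $B$, $H$ for the values of $A^0$, $db^0$, $\Hess f$. With $\phi_t$ the flow of $b^0$, our last two assumptions are
\begin{equation}\label{Harmo}\tag{Harmo}
\bigcap_{k\ge0}\ker\big(A_0(B^t)^k\big)=\{0\}\quad\text{at each point of }\uuu,
\end{equation}
and, for some $T>0$ and every neighborhood $U$ of $\uuu$,
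\begin{equation}\label{Hypo}\tag{Hypo}
\inf_{x\notin U}\int_{-T}^T\min\big(1,c^0(\phi_t(x))\big)\,dt>0 .
\end{equation}
These six hypotheses are in force throughout. They follow from those of \cite[Theorem 2]{BLM}: see Lemma~1.1, Corollary~2.4 and Remark~2.5 there, and recall that a nonnegative function or matrix field with bounded second derivatives has a Lipschitz square root \cite[Theorem 5.2.3]{SV}. They hold for \eqref{KFP} if $V$ is a $C^2$ Morse function tending to $+\infty$, with bounded Hessian and with $|\nabla V|$ bounded away from $0$ at infinity.

Let $d_f=h\nabla+\nabla f$ and let $\hhh\subset L^2$ be the completion of $C_c^\infty$ for the norm $(\|u\|^2+\|\Sigma d_fu\|^2)^{1/2}$. We give $P$ the domain $\mathcal D(P)=\{u\in\hhh;\ Pu\in L^2\}$.

\begin{proposition}\label{rough}
The operator $P$ is maximal accretive. There is $\varepsilon_*>0$ such that, for small $h$, its spectrum in $\{\Re z\le\varepsilon_*h\}$ consists of $n_0$ eigenvalues, counted with algebraic multiplicity. Moreover, $(P-z)^{-1}$ exists and is $\ooo(h^{-1})$ for $\Re z\le\varepsilon_*h$, $|z|\ge\varepsilon_*h/2$.
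\end{proposition}

By maximality, this realization is that of \cite{BLM} in the setting of that paper.

We use the labeling of the minima of \cite{HKN,HHS11}. A point $\s\in\uuu^{(1)}$ is \emph{separating}, written $\s\in\vvv^{(1)}$, if it lies on the boundary of two distinct components of $\{f<f(\s)\}$. We call one of them positive and the other negative. Let $\sigma_1=+\infty$ and let $\sigma_2>\sigma_3>\cdots$ be the values of $f$ on $\vvv^{(1)}$. For $i=1,2,\dots$, and for each component $E$ of $\{f<\sigma_i\}$ containing no minimum chosen before, choose a point $\m$ where $f_{|E}$ is minimal and set
\[
E(\m)=E,\quad\bsigma(\m)=\sigma_i,\quad S(\m)=\sigma_i-f(\m),\quad\bj(\m)=\partial E\cap\vvv^{(1)},\quad\bg(\m)=\operatorname{argmin}_Ef .
\]
Every local minimum is chosen once, and the first one is denoted by $\um$. We put $\epsilon_\s(\m)=\pm1$ if $\s\in\bj(\m)$ and $E(\m)$ is the positive or negative component at $\s$, and $\epsilon_\s(\m)=0$ if $\s\notin\bj(\m)$.

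Given positive numbers $\kappa_\s$ and $Z_\n$, consider the quadratic forms on $\R^{\uuu^{(0)}}$
\begin{equation}\label{KG}
K(\xi)=\sum_{\s\in\vvv^{(1)}}\kappa_\s\Big(\sum_\m\epsilon_\s(\m)\xi_\m\Big)^2,\qquad
G(\xi)=\sum_{\n\in\uuu^{(0)}}Z_\n\Big(\sum_{\m;\ \n\in\bg(\m)}\xi_\m\Big)^2 .
\end{equation}
For $\xi$ supported in $\{\m;\ S(\m)=S\}$, let $K_S(\xi)$ be the minimum of $K(\xi+\xi')$ over the $\xi'$ supported in $\{S(\m)<S\}$, and let $G_S(\xi)$ be the minimum of $G(\xi+\xi')$ over the $\xi'$ supported in $\{S(\m)>S\}$. For finite $S$ these forms are positive definite (Lemma~\ref{posdef}). Identifying them with matrices, we set
\begin{equation}\label{MS}
\mmm_S=G_S^{-1/2}K_SG_S^{-1/2}.
\end{equation}
At a saddle point $\s$, the matrix $\Lambda=2HA_0+B^t$ has exactly one eigenvalue $\mu(\s)$ in $\{\Re z\le0\}$, and $\mu(\s)<0$. We denote by $z(\m)$, $S(\m)=S$, the eigenvalues of $\mmm_S$ when $\kappa_\s$ and $Z_\n$ take the values
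\begin{equation}\label{lead}
\kappa_\s^0=\frac{|\mu(\s)|}{2\pi|\det\Hess f(\s)|^{1/2}},\qquad Z_\n^0=(\det\Hess f(\n))^{-1/2}.
\end{equation}
The genericity condition of \cite{BLM} reads
\begin{equation}\label{Gener}\tag{Gener}
\bg(\m)=\{\m\}\text{ for all }\m,\text{ and the sets }\bj(\m)\text{ are pairwise disjoint}.
\end{equation}
It makes $K$ and $G$ diagonal, and then $z(\m)=\sum_{\s\in\bj(\m)}\kappa^0_\s/Z^0_\m$ is the usual constant.

It remains to measure regularity. Only the Taylor remainders at the critical points matter.

\begin{defin}\label{scale}
A scale is a family $(M_n)_{n\in\nnn}$ of one of two kinds. It is finite if $\nnn=[0,r]$ for some $r>0$ and $M_n=1$. It is infinite if $\nnn=\N$, $M_0=1\le M_1$ and $\tau_n:=M_n/M_{n-1}$ is nondecreasing.

Give $x$ the weight $1$ and $h$ the weight $2$, and let $\varrho_n=|x|+\sqrt{(n+1)h}$. For $p\in\N$, a function $g(x,h)$ belongs to $\sss_p$ if there are polynomials $g_k(x,h)$, $k=0,1,\dots$, homogeneous of weight $p+k$, and $C>0$ such that, for $(x,h)$ in a fixed neighborhood of $0$,
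\begin{equation}\label{Sp}
\forall n\in\nnn,\qquad\Big|g-\sum_{k<n}g_k\Big|\le C^{n+1}M_n\varrho_n^{p+n}.
\end{equation}
We also set $\eee_C(h)=\inf_{n\in\nnn}C^{n+1}M_n((n+1)h)^{n/2}$.
\end{defin}

The regularity condition at a critical point, taken as the origin, is
\begin{equation}\label{Taylor}\tag{Taylor}
A\in\sss_0,\qquad\nabla f,\ b,\ h\div A\in\sss_1 .
\end{equation}

\begin{theorem}\label{main}
For small $h$, the eigenvalues of $P$ in $\{\Re z\le\varepsilon_*h\}$, repeated according to multiplicity, can be written $\lambda(\m,h)$, $\m\in\uuu^{(0)}$, with $\lambda(\um,h)=0$ and
\begin{equation}\label{EK}
\forall\m\ne\um,\qquad\lambda(\m,h)=z(\m)\,h\,e^{-2S(\m)/h}a(\m,h),\qquad\lim_{h\to0}a(\m,h)=1 .
\end{equation}
If \eqref{Taylor} holds for some scale at every point of $\uuu^{(0)}\cup\vvv^{(1)}$, this can be done in such a way that $a(\m,\cdot)\in\sss_0$. More precisely, there are real numbers $a_j(\m)$ and constants $C,h_0>0$ such that
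\begin{equation}\label{rem}
\forall n\in\nnn,\ \forall h\in]0,h_0],\qquad\Big|a(\m,h)-\sum_{2j<n}a_j(\m)h^j\Big|\le C^{n+1}M_n\big((n+1)h\big)^{n/2}.
\end{equation}
\end{theorem}

Smooth coefficients with classical expansions in $h$ satisfy \eqref{Taylor} for some infinite scale, because every sequence has a log-convex majorant. Hence Theorem~\ref{main} contains \cite[Theorem 2]{BLM}. It does not assume \eqref{Gener}. For smooth coefficients the non-generic case is the subject of \cite[Section 6]{BLM}, where the proof is written out when $\bg(\m)=\{\m\}$ for all $\m$.

Taylor's formula gives \eqref{Taylor} with $\nnn=[0,r]$ for H\"older data, and with $M_n=n!^{s-1}$ for Gevrey data. We therefore get the following.

\begin{corollary}\label{cor}
Let $A$ and $b$ be independent of $h$, and write $a(h)=a(\m,h)$.

$i)$ If $f\in C^{r+2}$, $b\in C^{r+1}$ and $A\in C^r$ near $\uuu^{(0)}\cup\vvv^{(1)}$ for some real $r>0$, then
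\[
a(h)=\sum_{2j<r}a_jh^j+\ooo(h^{r/2}).
\]

$ii)$ If $f$, $b$ and $A$ are Gevrey of order $s\ge1$ near $\uuu^{(0)}\cup\vvv^{(1)}$, then $|a_j|\le C^jj!^{2s-1}$ and, for some $\gamma>0$,
\[
a(h)=\sum_{j<\gamma h^{-1/(2s-1)}}a_jh^j+\ooo\big(e^{-\gamma h^{-1/(2s-1)}}\big).
\]
In the analytic case $s=1$, the relative error and the ratio $\Im\lambda/|\lambda|$ are thus $\ooo(e^{-\gamma/h})$.
\end{corollary}

We turn to optimality. Suppose that $A$ and $b$ are independent of $h$, that $A$, $b$, $f$ are analytic near $\uuu$, and that \eqref{Gener} holds. Let $\m\neq\um$ be such that $S(\m')\ne S(\m)$ for $\m'\ne\m$. A \emph{modification} of $P$ is an operator $\widetilde P$ satisfying our six hypotheses with the same $A$ and $b$, whose potential $\widetilde f$ equals $f$ outside a small neighborhood of $\m$, has the same critical points, and has the same $2$-jet at $\m$. Let $\lambda$ and $\widetilde\lambda$ be the eigenvalues attached to $\m$.

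\begin{theorem}\label{opt}
In this situation, the following hold.

$i)$ Given an infinite scale and any real numbers with $|\alpha_j|\le C^jj!M_{2j}$, $j\ge1$, there is a modification satisfying \eqref{Taylor} whose prefactor has the expansion $1+\sum_{j\ge1}\alpha_jh^j$.

$ii)$ Given a finite scale, or an infinite scale with $\tau_n\to\infty$, there is a modification satisfying \eqref{Taylor} with the same polynomials $g_k$ as $P$, such that $|\widetilde\lambda/\lambda-1|\ge\eee_\gamma(h)$ for some $\gamma>0$ and all small $h$.

$iii)$ Given a positive function $\beta(h)\to0$, there is a modification with $|\widetilde\lambda/\lambda-1|\ge\beta(h)$ for all small $h$.
\end{theorem}

By $i)$, the bound $|a_j|\le C^jj!M_{2j}$ implied by \eqref{rem} is the only constraint on the coefficients. In particular, analyticity near $\uuu$ implies neither convergence nor Borel summability of the series. By $ii)$, in a non-analytic scale no formula depending only on the jets at the critical points can improve on the error $\eee_C(h)$ given by \eqref{rem}, except for the value of $C$. By $iii)$, there is no rate in \eqref{EK}. We do not determine the best constant $\gamma$ in Corollary~\ref{cor}~$ii)$.

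The quasimodes we use, and the nonlinear equation behind them, are those of \cite{BLM}; they originate in \cite{BEGK,DL,LM}. In \cite{BLM} this equation is reduced to an eikonal equation and transport equations. We solve it by a fixed point argument on polynomials in $(x,h)$ whose constants do not depend on the degree. The resolvent estimate of \cite{HHS08} requires smooth coefficients, so we prove Proposition~\ref{rough} directly. That proof borrows from \cite{HHS08} the idea of averaging along the flow of $b^0$.

Section~\ref{s2} contains the proof of Proposition~\ref{rough}. The local and global quasimodes are built in Sections~\ref{s3} and~\ref{s4}. Theorems~\ref{main} and~\ref{opt} are proved in Sections~\ref{s5} and~\ref{s6}, and the calculus of the classes $\sss_p$ is in the appendix. The letters $C$ and $\gamma$ denote positive constants, independent of $h$ and $n$, which may change from line to line.

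\section{Preliminary results}\label{s2}

\subsection{The critical points}

Write $P=P^\sharp+P_1$ and $P^\dagger=P^\sharp-P_1$, where $P_1=h\,b\cdot\nabla+\frac h2\div b$. Assumption \eqref{Gibbs} means that
\begin{equation}\label{gibbs2}
c=A\nabla f\cdot\nabla f-h\div(A\nabla f),\qquad\div(b\,e^{-2f/h})=0 .
\end{equation}
Thus $P^\sharp=d_f^*Ad_f$ and $P_1=b\cdot d_f$. Letting $h\to0$ gives $c^0=A^0\nabla f\cdot\nabla f$ and $b^0\cdot\nabla f=0$. Expanding the last identity at a critical point, we find that $b^0$ vanishes there and that
\begin{equation}\label{HB}
HB+B^tH=0,\qquad\operatorname{tr}B=0 .
\end{equation}
Moreover, \eqref{Harmo} implies
\begin{equation}\label{kalman}
\int_{-T}^TA_0e^{-tB^t}\xi\cdot e^{-tB^t}\xi\,dt\ge\gamma|\xi|^2 .
\end{equation}

At a saddle point, $\Lambda$ has a simple negative eigenvalue $\mu$ and its other eigenvalues have positive real parts. This is \cite[Lemma 1.4]{BLM}, whose proof uses only $A_0\geq0$, \eqref{HB} and \eqref{Harmo}. The next facts also appear in \cite[Section 3]{BLM}; we give an algebraic proof.

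\begin{lemma}\label{eta}
At a saddle point there is $\eta\in\R^d$ with $\Lambda\eta=\mu\eta$, $A_0\eta\cdot\eta=|\mu|$ and $H^{-1}\eta\cdot\eta=-2$. The matrix $H+\eta\eta^t$ is positive definite, with determinant $|\det H|$. The spectrum of $\Upsilon=\Lambda^t+2A_0\eta\eta^t$ lies in $\{\Re z>0\}$.
\end{lemma}

\begin{proof}
Let $\eta$ be a real eigenvector. If $A_0\eta=0$, then $B^t\eta=\mu\eta$, contradicting \eqref{Harmo}. So we can normalize $\eta$ by $A_0\eta\cdot\eta=|\mu|$. As $H^{-1}B^t$ is antisymmetric, $\mu H^{-1}\eta\cdot\eta=2A_0\eta\cdot\eta$, that is $H^{-1}\eta\cdot\eta=-2$. Hence $\det(H+\eta\eta^t)=-\det H>0$. This matrix has at least $d-1$ positive eigenvalues, so all of them are positive. Finally $\Upsilon^t\eta=|\mu|\eta$, and $\Upsilon^t$ and $\Lambda$ induce the same map on $\R^d/\R\eta$.
\end{proof}

\subsection{The domain of $P$}

For $u\in C_c^\infty$, \eqref{gibbs2} gives
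\begin{equation}\label{energy}
\Re\<Pu,u\>=\|\Sigma d_fu\|^2=\|\Sigma h\nabla u\|^2+\<cu,u\>.
\end{equation}
For fixed $h$, the norm of $\hhh$ is therefore equivalent to $\|u\|+\|\Sigma\nabla u\|+\|\sqrt{c^0}u\|$, and $P^\sharp$ is bounded from $\hhh$ to its dual $\hhh'$.

Let $J_\epsilon$ be multiplication by $\chi(\epsilon x)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, followed by mollification at scale $\epsilon$. By Friedrichs' lemma and \eqref{Coeff}, the commutators of $J_\epsilon$ and $J_\epsilon^*$ with $\Sigma\nabla$, $\sqrt{c^0}$ and $P_1$ are uniformly bounded on $L^2$ and tend strongly to $0$. So $J_\epsilon\to1$ strongly on $\hhh$ and on $\hhh'$. If $u\in\mathcal D(P)$, then $P_1u\in\hhh'$, and we deduce
\begin{equation}\label{core}
J_\epsilon u\to u\ \text{ in }\hhh,\qquad PJ_\epsilon u\to Pu\ \text{ in }\hhh'.
\end{equation}
Consequently \eqref{energy} holds on $\mathcal D(P)$, and $\<Pu,v\>=\<u,P^\dagger v\>$ for $v\in\mathcal D(P^\dagger)$. Since $\|v\|\le\|(P^\dagger+1)v\|_{\hhh'}$ on $C_c^\infty$, the Hahn--Banach theorem shows that $P+1$ maps $\mathcal D(P)$ onto $L^2$. Hence $P$ is maximal accretive. Both $\mathcal D(P)$ and $\mathcal D(P^\dagger)$ contain $C_c^2$, and also $e^{-f/h}$, which is the limit of $\chi(\epsilon x)e^{-f/h}$ in $\hhh$.

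\subsection{The spectral gap}

\begin{lemma}\label{compact}
Along a sequence $h\to0$, let $z\in i\R$ and $u\in\mathcal D(P)$ satisfy $\|u\|\le1$ and $\|(P-z)u\|=o(h)$. Then the distance from $u$ to the span of the Gaussians $e^{-\Hess f(\m)(x-\m)\cdot(x-\m)/2h}$, $\m\in\uuu^{(0)}$, tends to $0$.
\end{lemma}

\begin{proof}
By \eqref{energy},
\begin{equation}\label{apriori}
\|\Sigma d_fu\|^2=o(h),\qquad\|\Sigma h\nabla u\|^2+\<c^0u,u\>=\ooo(h).
\end{equation}
We use two self-adjoint operators $\mathcal G$, both bounded on $H^1_{\rm comp}$, with $\mathcal G=\ooo(1)$, $[\Sigma d_f,\mathcal G]=\ooo(\sqrt h)$ and $[P_1,\mathcal G]$ bounded on $L^2$. For such operators,
\begin{equation}\label{virial}
\tfrac12\<[P_1,\mathcal G]u,u\>=\Re\<\Sigma d_fu,\Sigma d_f\mathcal Gu\>-\Re\<(P-z)u,\mathcal Gu\>=o(h).
\end{equation}
The identity is clear on $C_c^\infty$ and extends by \eqref{core}. Let $k(t)=\frac12(\operatorname{sgn}t-t/T)\one_{|t|\le T}$, so that $k'=\delta_0-\frac1{2T}\one_{|t|\le T}$. Fix $R\ge1$. The constants $C,\gamma$ below do not depend on $R$.

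\emph{Localization in space.} Let $q=\min(1,c^0/(Rh))$ and $\bar q=\frac1{2T}\int_{-T}^Tq\circ\phi_t\,dt$. The function $\mathcal G=\int k(t)\,q\circ\phi_t\,dt$ has Lipschitz constant $\ooo(h^{-1/2})$ and $b^0\cdot\nabla\mathcal G=\bar q-q$. Thus $[P_1,\mathcal G]=h(\bar q-q)+\ooo(h^{3/2})$, and \eqref{apriori}, \eqref{virial} give $\<\bar qu,u\>\le C/R+o(1)$.

We claim that $\bar q\ge\gamma\min(1,\dist(x,\uuu)^2/(Rh))$ when $Rh\le1$. Away from $\uuu$, this follows from \eqref{Hypo}. Near a critical point, placed at $0$, \eqref{HB} gives
\[
c^0(\phi_t(x))=A_0e^{-tB^t}Hx\cdot e^{-tB^t}Hx+o(|x|^2).
\]
This quantity is at most $C|x|^2$ and its mean in $t$ is at least $\gamma|x|^2$ by \eqref{kalman}. The claim follows, and hence
\begin{equation}\label{tight}
\limsup_{h\to0}\int_{\dist(x,\uuu)^2\ge Rh}|u|^2dx\le C/R .
\end{equation}

Let $\chi$ be a cutoff at scale $h^{1/4}$ around a critical point. In
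\[
[P,\chi]u=-2hA\nabla\chi\cdot h\nabla u-h^2\div(A\nabla\chi)u+h(b\cdot\nabla\chi)u,
\]
the first two terms are $\ooo(h^{5/4})$. The last is $o(h)$ by \eqref{tight}, since $b\cdot\nabla\chi=\ooo(1)$. We may thus assume that $u$ is supported in $\{|x|\le h^{1/4}\}$, with $0\in\uuu$. Set $w(y)=h^{d/4}u(\sqrt hy)$.

\emph{Localization in frequency.} By the Calder\'on--Coifman--Meyer theorem \cite{CM}, the commutator of a pseudodifferential operator of order $1$ with a Lipschitz function $a$ has norm $\ooo(\|\nabla a\|_\infty)$ on $L^2$. Let $g(\xi)$ be a symbol of order $0$. Applying the theorem to $g(D)$ and $g(D)\partial_j$ and rescaling, we get
\begin{equation}\label{CM}
h^{-1/2}\|[a,g(\sqrt hD)]\|+\|[a\partial_j,g(\sqrt hD)]\|\le C_g\|\nabla a\|_\infty .
\end{equation}
Take now
\[
q(\xi)=\frac{A_0\xi\cdot\xi}{R+|\xi|^2},\qquad\bar q(\xi)=\frac1{2T}\int_{-T}^Tq(e^{-tB^t}\xi)\,dt,\qquad g(\xi)=\int k(t)\,q(e^{-tB^t}\xi)\,dt,
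\]
and $\mathcal G=\widetilde\chi g(\sqrt hD)\widetilde\chi$, where $\widetilde\chi$ is a cutoff at scale $h^{1/4}$ equal to $1$ near $\supp u$. By \eqref{CM}, the relation \eqref{virial} applies. On $\supp\widetilde\chi$, the Lipschitz constant of $b-Bx$ is $o(1)$. Moreover $[Bx\cdot\nabla,g(\sqrt hD)]=(\bar q-q)(\sqrt hD)$. Using \eqref{CM} again, we obtain
\[
\<\bar q(D)w,w\>=\<q(D)w,w\>+o(1)=\|(R+D^2)^{-1/2}\Sigma(0,h)\nabla w\|^2+o(1).
\]
By \eqref{apriori}, $\Sigma(\sqrt hy,h)\nabla w$ is bounded in $L^2$, and it differs from $\Sigma(0,h)\nabla w$ by $\ooo(h^{1/4})$ in $H^{-1}$. So the right side is at most $C/R+o(1)$. As $\bar q\ge\gamma|\xi|^2/(R+|\xi|^2)$ by \eqref{kalman}, we get $\limsup\int_{|\xi|^2\ge R}|\widehat w|^2d\xi\le C/R$. With \eqref{tight}, this shows that the sequence $w$ is relatively compact in $L^2$.

\emph{The limit.} Let $w_0\neq0$ be a limit point, and $v=e^{Hy\cdot y/2}w_0$. The first estimate in \eqref{apriori} gives $A_0\nabla v=0$ in the sense of distributions. It also shows that $h^{-1}P^\sharp u$, once rescaled, tends to $0$ in that sense. Hence $(z/h)w\to By\cdot\nabla w_0$ along the subsequence, and therefore $By\cdot\nabla v=z_0v$ for some $z_0\in\C$. Since $[\zeta\cdot\nabla,By\cdot\nabla]=B\zeta\cdot\nabla$, the space $\{\zeta\in\R^d;\ \zeta\cdot\nabla v=0\}$ is stable under $B$. It contains $\Ran A_0$, so it is $\R^d$ by \eqref{Harmo}. Thus $v$ is constant, and $w_0\in L^2$ forces $H>0$.
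\end{proof}

\begin{proof}[Proof of Proposition \ref{rough}]
Let $\pi_0$ be the orthogonal projector on the span of the $n_0$ functions obtained by cutting off $e^{-f/h}$ in small fixed neighborhoods of the minima. Then $P\pi_0$ and $P^\dagger\pi_0$ are $\ooo(e^{-\gamma/h})$. So $\widehat P=(1-\pi_0)P(1-\pi_0)$ equals $P+\ooo(e^{-\gamma/h})$ and is maximal accretive.

Arguing by contradiction, Lemma~\ref{compact} provides $\varepsilon_*>0$ such that $\|(\widehat P-z)u\|\ge2\varepsilon_*h\|u\|$ for $z\in i\R$, $u\in\mathcal D(P)\cap\ker\pi_0$ and small $h$. With accretivity, this gives the lower bound $\varepsilon_*h\|u\|$ on the connected set $\{\Re z\le\varepsilon_*h\}$, which therefore lies in the resolvent set of $\widehat P_{|\ker\pi_0}$. As $\widehat P$ vanishes on $\Ran\pi_0$, the resolvent estimate holds for $\widehat P$, and then for $P$ by a Neumann series. Finally, the projector
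\begin{equation}\label{Pi}
\Pi=\frac1{2i\pi}\int_{|z|=\varepsilon_*h/2}(z-P)^{-1}dz
\end{equation}
equals $\pi_0+\ooo(e^{-\gamma/h})$, so its rank is $n_0$.
\end{proof}

\section{Quasimodes near the saddle points}\label{s3}

In Sections~\ref{s3} to~\ref{s5} we treat two cases together. In the \emph{regular case}, \eqref{Taylor} holds at the points of $\vvv^{(1)}$, and $\err$ stands for $\eee_C(h)$ with some large $C$. In the \emph{rough case}, \eqref{Taylor} is not assumed, and $\err$ stands for some function tending to $0$ with $h$. In both cases we may write $e^{-\gamma/h}=\ooo(\err)$, since $e^{-\gamma/h}\le(nh/\gamma)^{n/2}$ for $n>0$. In this section we fix $\s\in\vvv^{(1)}$ and assume $\s=0$, $f(\s)=0$.

\subsection{The ansatz}

Let $X=2A\nabla f+b-h\div A$, and write $A:\nabla^2=\sum a_{ij}\partial_i\partial_j$. For $v\in C^2$,
\begin{equation}\label{conj}
P(ve^{-f/h})=h\big(X\cdot\nabla v-hA:\nabla^2v\big)e^{-f/h},
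\end{equation}
and the same holds for $P^\dagger$ with $X-2b$ in place of $X$. Following \cite{BLM}, take $v=\Psi(\ell/\sqrt h)$, where $\Psi(t)=(2\pi)^{-1/2}\int_{-\infty}^te^{-y^2/2}dy$. Then
\begin{equation}\label{W}
P(ve^{-f/h})=\sqrt{\frac h{2\pi}}\,W(\ell)\,e^{-\Phi/2h},\qquad
\begin{aligned}
W(\ell)&=X\cdot\nabla\ell+(A\nabla\ell\cdot\nabla\ell)\ell-hA:\nabla^2\ell,\\
\Phi&=2f+\ell^2 .
\end{aligned}
\end{equation}
We have $X=\Lambda^tx+o(\varrho_0)$ as $(x,h)\to0$. By Lemma~\ref{eta}, $\ell_0=\eta\cdot x$ satisfies $W(\ell_0)=o(\varrho_0)$. In the rough case we take $\ell=\ell_0$.

\subsection{Resolution of the equation $W(\ell)=0$}

In the regular case $X\in\sss_1$ by Lemma~\ref{product}, with $X_0=\Lambda^tx$. Replace $X$ and $A$ by the formal series $\sum X_k$ and $\sum A_k$, and look for $\ell=\sum_{k\ge0}\ell_k$, with $\ell_k$ a polynomial of weight $k+1$. For $k\geq1$, the part of weight $k+1$ of the equation $W(\ell)=0$ is
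\[
(\mathcal L-hA_0:\nabla^2)\ell_k=\text{an expression in }\ell_0,\dots,\ell_{k-1},\qquad\mathcal L=\Upsilon x\cdot\nabla+|\mu| .
\]
The operator $\mathcal L$ preserves the degree in $x$ and, by Lemma~\ref{eta}, it has on polynomials the inverse
\begin{equation}\label{Linv}
\mathcal L^{-1}p(x)=\int_0^\infty e^{-|\mu|t}p(e^{-t\Upsilon}x)\,dt .
\end{equation}
Since $hA_0:\nabla^2$ lowers the degree in $x$, the $\ell_k$ are uniquely determined and real. For a finite scale, this defines $\ell_k$ for $k<r$. For an infinite scale we need the following bound.

\begin{proposition}\label{formal}
For $n\ge1$ and $|\alpha|\le2$, one has $|\partial_x^\alpha\ell_n|\le C^nM_n\varrho_n^{n+1-|\alpha|}$.
\end{proposition}

\begin{proof}
Choose a Hermitian norm on $\C^d$ for which $e^{-t\Upsilon}$ has norm at most $e^{-\gamma t}$ when $t\geq0$. For a homogeneous polynomial $p(x)$ of degree $m$, let $|p|_*$ be the supremum of $|p|$ on the unit ball of that norm. Formula \eqref{Linv} and Cauchy's inequality with radius $1/m$ give
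\[
|\mathcal L^{-1}p|_*\le C|p|_*/(m+1),\qquad|\partial_jp|_*\le Cm|p|_* .
\]
Fix $n\ge1$. Let $\delta\in]0,1]$, to be chosen independently of $n$, and $t=\delta/(n+1)$. For $u=\sum p_{m,j}(x)h^j$, with $p_{m,j}$ homogeneous of degree $m$, set
\[
\|u\|_0=\sum|p_{m,j}|_*t^j,\qquad\|u\|_1=\sum(m+1)|p_{m,j}|_*t^j .
\]
The norm $\|\cdot\|_0$ is submultiplicative. If all the terms of $u$ have weight at most $n+1$, then $mt\le\delta$ and
\begin{equation}\label{norms}
\|\mathcal L^{-1}u\|_1\le C\|u\|_0,\qquad\|\nabla u\|_0\le C\|u\|_1,\qquad\|h\nabla^2u\|_0\le C\delta\|u\|_1 ,
\end{equation}
with $C$ independent of $n$ and $\delta$.

By \eqref{gk}, the polynomials $(x,y)\mapsto X_k(x,y/(k+1))$ and $A_k(x,y/(k+1))$ are bounded by $C^kM_k$ on $[0,1]^{d+1}$ for $k\geq1$. The sum of the moduli of the coefficients of a polynomial of degree at most $k+1$ is at most $C^k$ times its supremum on this cube. Hence $\|X_k\|_0+\|A_k\|_0\le C_1^kM_k$ for $1\le k\le n$, with $C_1$ independent of $n$ and $\delta$.

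Let $\nu=\delta/(2C_1M_n^{1/n})$. Multiplying each $X_k$ and $A_k$ by $\nu^k$ multiplies $\ell_k$ by $\nu^k$. Since $M_k\le M_n^{k/n}$, the polynomials $X'=\sum_{k=1}^n\nu^kX_k$ and $A'=\sum_{k=1}^n\nu^kA_k$ satisfy $\|X'\|_0+\|A'\|_0\le\delta$. Among the polynomials whose terms have weights in $[2,n+1]$, $u=\sum_{k=1}^n\nu^k\ell_k$ is the unique solution of $u=-\mathcal L^{-1}[\mathcal Q(u)]$. Here $[\,\cdot\,]$ deletes the terms of weight greater than $n+1$ and, with $\ell=\ell_0+u$,
\[
\mathcal Q(u)=X'\cdot\nabla\ell+(A'\nabla\ell\cdot\nabla\ell)\ell-h(A_0+A'):\nabla^2u+2(A_0\eta\cdot\nabla u)u+(A_0\nabla u\cdot\nabla u)\ell .
\]
All the terms of $\mathcal Q(u)$ have weight at least $2$. On the ball $\|u\|_1\le\sqrt\delta$, \eqref{norms} gives
\[
\|\mathcal Q(u)\|_0\le C\delta,\qquad\|\mathcal Q(u)-\mathcal Q(u')\|_0\le C\sqrt\delta\,\|u-u'\|_1 .
\]
So, for some $\delta$ independent of $n$, the map $-\mathcal L^{-1}[\mathcal Q(\cdot)]$ is a contraction of this ball. The solution lies in the ball, whence $\|\ell_n\|_0\le\nu^{-n}\le C^nM_n$. We conclude by using $h/t\le\varrho_n^2/\delta$ and $|\partial^\alpha p(x)|\le C^n|p|_*|x|^{m-|\alpha|}$ for $p$ homogeneous of degree $m\in[|\alpha|,n+1]$.
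\end{proof}

For a finite scale we set $\ell=\sum_{k<r}\ell_k$. For an infinite scale, $\ell-\ell_0$ is the sum of the $\ell_k$, $k\ge1$, given by Lemma~\ref{borel}. In both situations $\ell,h\nabla^2\ell\in\sss_1$ and $\nabla\ell\in\sss_0$, with the expansions obtained term by term. By Lemma~\ref{product}, $W(\ell)$ belongs to $\sss_1$ and its expansion vanishes:
\begin{equation}\label{Wflat}
\forall n\in\nnn,\qquad|W(\ell)|\le C^{n+1}M_n\varrho_n^{n+1}.
\end{equation}
Also $f=\int_0^1x\cdot\nabla f(tx)\,dt\in\sss_2$, so $\Phi\in\sss_2$, with $\Phi_0=(H+\eta\eta^t)x\cdot x$.

\subsection{Local estimates}

In all cases, $\ell=\eta\cdot x+\ooo(\varrho_0^2)$, $\nabla\ell=\eta+\ooo(\varrho_0)$ and $\nabla^2\ell=\ooo(1)$. Let $V_\s'\Subset V_\s$ be small open balls centered at $\s$. By Lemma~\ref{eta}, on $V_\s$,
\begin{equation}\label{coerc}
2f+(\eta\cdot x)^2\ge\gamma|x|^2,\qquad\Phi\ge\gamma|x|^2-Ch .
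\end{equation}
So, near $\s$, the hyperplane $\eta^\perp$ meets $\{f\le0\}$ only at $\s$, and it separates the two local components of $\{f<0\}$. We choose the sign of $\eta$ so that the positive one is on the side $\eta\cdot x>0$.

The function $v_\s=\Psi(\ell/\sqrt h)$ satisfies, on $V_\s$,
\begin{equation}\label{step}
|v_\s-\one_{\eta\cdot x>0}|+\sqrt h|\nabla v_\s|+h|\nabla^2v_\s|\le Ce^{(f-\gamma|x|^2)/h}.
\end{equation}
With $\one_{\ell>0}$ in place of $\one_{\eta\cdot x>0}$, the left side is at most $C(1+|x|/\sqrt h)e^{-\ell^2/2h}$, and \eqref{coerc} applies. Where the two indicators differ, $\ell=\ooo(\varrho_0^2)$. There $f\ge\gamma|x|^2-Ch$, and the bound on the first term is trivial.

We define
\begin{equation}\label{kappa}
\kappa_\s(h)=\frac{(\pi h)^{-d/2}}{2\pi}\int_{V'_\s}A\nabla\ell\cdot\nabla\ell\;e^{-\Phi/h}dx,\qquad u_\s=(\pi h)^{-d/4}v_\s e^{-f/h}.
\end{equation}

\begin{lemma}\label{local}
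We have $\kappa_\s(h)\to\kappa_\s^0$, and $\kappa_\s\in\sss_0$ in the regular case. In $L^2(V_\s')$,
\[
\|\Sigma d_fu_\s\|^2=h\kappa_\s,\qquad\|Pu_\s\|=\ooo(h\err),\qquad\|P^\dagger u_\s\|=\ooo(h).
\]
\end{lemma}

\begin{proof}
Set $x=\sqrt hy$. The limit follows from Lemma~\ref{eta} by dominated convergence, and $\kappa_\s\in\sss_0$ from Lemma~\ref{laplace}. The first equality is a direct computation. By \eqref{W} and \eqref{coerc},
\[
\|Pu_\s\|^2\le Ch\int_{\sqrt hy\in V'_\s}W(\ell)(\sqrt hy)^2e^{-\gamma|y|^2}dy .
\]
This is $o(h^2)$ in the rough case. In the regular case it is $\ooo(h^2\err^2)$ by \eqref{Wflat} and \eqref{moment}. For $P^\dagger$, $W(\ell)$ is replaced by $W(\ell)-2b\cdot\nabla\ell=\ooo(\varrho_0)$.
\end{proof}

When two wells share a saddle point, $P_1$ contributes to their interaction through the flux of $b\,e^{-2f/h}$ across that point. The next lemma controls it.

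\begin{lemma}\label{flux}
Let $J(w)=h^{-d/2}\int_{V_\s'}b\cdot\nabla w\;e^{-2f/h}dx$. Then $J(3v_\s^2-2v_\s^3)=\ooo(\err)$.
\end{lemma}

\begin{proof}
Let $w=3v_\s^2-2v_\s^3$ and $w_t=\Psi(t\eta\cdot x/\sqrt h)$, $t\in[\sqrt2,2]$. We have $|w-\one_{\eta\cdot x>0}|\le3|v_\s-\one_{\eta\cdot x>0}|^2$ and $|w_t-\one_{\eta\cdot x>0}|\le e^{-(\eta\cdot x)^2/h}$. By \eqref{coerc} and \eqref{step}, $(w-w_t)e^{-2f/h}=\ooo(e^{-\gamma/h})$ on $\partial V_\s'$. The divergence theorem and \eqref{gibbs2} then give
\[
J(w)+\ooo(e^{-\gamma/h})=J(w_t)=\frac{t\,h^{-(d+1)/2}}{\sqrt{2\pi}}\int_{V_\s'}b\cdot\eta\;e^{-(2f+t^2(\eta\cdot x)^2/2)/h}dx .
\]
The quadratic part of the phase has the matrix $Q_t=H+\frac{t^2}2\eta\eta^t>0$, and $\det Q_t=(t^2-1)|\det H|$. In the rough case, $J(w_t)$ tends to a multiple of $\int By\cdot\eta\,e^{-Q_ty\cdot y}dy=0$.

In the regular case, Lemma~\ref{laplace} expands $J(w_t)$ in powers of $\sqrt h$. Each coefficient is $t$ times the integral against $e^{-Q_ty\cdot y}$ of a polynomial independent of $t$. It is therefore $(t^2-1)^{-1/2}$ times a rational function of $t$. It is also independent of $t$, since $J(w)$ is. As $\sqrt{t^2-1}$ is not rational, all the coefficients vanish, and the remainder estimate of Lemma~\ref{laplace} gives the result.
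\end{proof}

\section{Global quasimodes}\label{s4}

Near a non-degenerate critical point, a $C^2$ function is conjugate by a homeomorphism to its Taylor polynomial of order two \cite[Chapter 8]{MW}. The sublevel sets of $f$ thus have the same topology as in the smooth case. In particular, $\overline{E(\m)}\setminus\bj(\m)$ is open in $\{f\le\bsigma(\m)\}$, and distinct components of $\{f<\sigma\}$ merge, as $\sigma$ increases, only through separating saddle points.

\begin{lemma}\label{posdef}
The form $G$ is positive definite. The form $K$ does not involve $\xi_{\um}$ and is positive definite in the other variables.
\end{lemma}

\begin{proof}
We have $\m\in\bg(\m)$, and $\bsigma(\n)<\bsigma(\m)$ for the other points $\n$ of $\bg(\m)$. So the linear forms in $G$ make up an invertible triangular system.

Suppose that $K(\xi)=0$ and fix $i\ge2$. The function $F=\sum_{\bsigma(\m)=\sigma_i}\xi_\m\one_{E(\m)}$ on $\{f<\sigma_i\}$ has the same value on both sides of each saddle point of level $\sigma_i$. Hence it is constant on $E\cap\{f<\sigma_i\}$, for each component $E$ of $\{f<\sigma_{i-1}\}$. A global minimum of $f_{|E}$ was chosen before step $i$. If $E\cap\{f<\sigma_i\}$ is not empty, it contains this point, at which $F$ vanishes. So $F=0$.
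\end{proof}

Take small balls $V_\n$ around the minima, and shrink the balls $V_\s$, so that all of them have disjoint closures and the oscillation of $f$ on each is less than half of the smallest gap between critical values. We also require that $V_\n\subset E(\m)$ if $\n\in E(\m)$, and that $\overline{V_\s}\cap\overline{E(\m)}=\emptyset$ if $\s\notin\overline{E(\m)}$. Let $\theta_\s\in C_c^\infty(V_\s;[0,1])$ equal $1$ near $\overline{V_\s'}$.

Fix $\m\ne\um$, and write $E=E(\m)$, $\sigma=\bsigma(\m)$ and $V'(\m)=\bigcup_{\s\in\bj(\m)}V'_\s$. The set $\overline E\setminus V'(\m)$ is open and closed in the compact set $\{f\le\sigma\}\setminus V'(\m)$. Choose $\theta_\m\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the former and to $0$ near the rest of the latter. We can also impose $\theta_\m=0$ on $V_\s$ whenever $f(\s)=\sigma$ and $\s\notin\bj(\m)$. Let $v_{\s,\m}=v_\s$ if $\epsilon_\s(\m)=1$, and $v_{\s,\m}=1-v_\s$ if $\epsilon_\s(\m)=-1$.

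\begin{defin}
We set $\chi_{\um}=1$ and $\chi_\m=\theta_\m+\sum_{\s\in\bj(\m)}\theta_\s(v_{\s,\m}-\theta_\m)$ for $\m\neq\um$. The quasimodes are $\psi_\m=(\pi h)^{-d/4}\chi_\m e^{-(f-f(\m))/h}$.
\end{defin}

For $\m\ne\um$, the function $\chi_\m$ is $C^2$, takes values in $[0,1]$, is supported in a fixed compact set and equals $v_{\s,\m}$ on $V'_\s$ for $\s\in\bj(\m)$.

\begin{lemma}\label{outside}
For $\m\ne\um$, we have outside $V'(\m)$
\[
|\chi_\m-\one_{\overline E}|\le Ce^{(f-\sigma)/h},\qquad|\nabla\chi_\m|+|\nabla^2\chi_\m|\le Ce^{(f-\sigma-\gamma)/h}.
\]
\end{lemma}

\begin{proof}
On a neighborhood of $\{f\le\sigma\}\setminus V'(\m)$, the function $\theta_\m$ is locally constant, and on $\supp\theta_\s$ it coincides there with the indicator of $\{\epsilon_\s(\m)\eta\cdot(x-\s)>0\}$. In this neighborhood we apply \eqref{step}, with $|x-\s|$ bounded below. Elsewhere $f\ge\sigma+\gamma$, and the derivatives are $\ooo(h^{-1})$. The first estimate is trivial where $f>\sigma$.
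\end{proof}

\section{Proof of the main result}\label{s5}

From now on, $K$, $G$ and $\mmm_S(h)$ are given by \eqref{KG} and \eqref{MS}, with $\kappa_\s(h)$ as in \eqref{kappa} and
\begin{equation}\label{Z}
Z_\n(h)=(\pi h)^{-d/2}\int_{V_\n}e^{-2(f-f(\n))/h}dx .
\end{equation}
These numbers tend to the positive limits \eqref{lead}, so Lemma~\ref{posdef} holds uniformly in $h$.

\subsection{The interaction coefficients}

Let $\Omega_\m=e^{-S(\m)/h}$, with $\Omega_{\um}=0$.

\begin{proposition}\label{inter}
For all $\m,\m'\in\uuu^{(0)}$,
\begin{align*}
i)\quad&\<\psi_\m,\psi_{\m'}\>=G_{\m,\m'}+\ooo(e^{-\gamma/h}),\\
ii)\quad&\|P\psi_\m\|=\ooo(h\err\,\Omega_\m),\qquad\|P^\dagger\psi_\m\|=\ooo(h\Omega_\m),\\
iii)\quad&\<P\psi_\m,\psi_{\m'}\>=h\Omega_\m\Omega_{\m'}\big(K_{\m,\m'}+\ooo(\err)\big).
\end{align*}
\end{proposition}

\begin{proof}
We have $\chi_\m=1$ on the balls $V_\n$, $\n\in\bg(\m)$, and $f\ge f(\m)+\gamma$ on the rest of $\supp\chi_\m$. This gives $i)$; for $\m=\um$ we also use \eqref{Confin}.

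Points $ii)$ and $iii)$ are trivial for $\um$. For the other minima, let $u_\m=\psi_\m/\Omega_\m$. By \eqref{conj} and Lemma~\ref{outside}, $d_fu_\m$, $Pu_\m$ and $P^\dagger u_\m$ are $\ooo(e^{-\gamma/h})$ in $L^2$ outside $V'(\m)$. On $V_\s'\subset V'(\m)$, they equal $\epsilon_\s(\m)$ times $d_fu_\s$, $Pu_\s$ and $P^\dagger u_\s$. Lemma~\ref{local} gives $ii)$ and
\[
\<P^\sharp u_\m,u_{\m'}\>=\<\Sigma d_fu_\m,\Sigma d_fu_{\m'}\>=hK_{\m,\m'}+\ooo(e^{-\gamma/h}).
\]

It remains to show that $\<P_1u_\m,u_{\m'}\>=\ooo(h\err)$. By antisymmetry we may assume $\m\ne\m'$ and $\bsigma(\m)\ge\bsigma(\m')$. If the inequality is strict, then $P_1u_\m=\ooo(h)$ is supported in $\{f\ge\bsigma(\m')+\gamma\}$, where $u_{\m'}$ is exponentially small.

Suppose that $\bsigma(\m)=\bsigma(\m')=\sigma$, and write $\chi=\chi_\m$, $\chi'=\chi_{\m'}$. By \eqref{gibbs2}, we may subtract $\nabla(\chi\chi'^2)$ from $\chi'\nabla\chi$ in the scalar product, which gives
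\[
\<P_1u_\m,u_{\m'}\>=h(\pi h)^{-d/2}\int b\cdot\Xi\;e^{-2(f-\sigma)/h}dx,\qquad\Xi=\chi'(1-\chi')\nabla\chi-2\chi\chi'\nabla\chi' .
\]
Outside $V'(\m)\cup V'(\m')$, the sets $\overline{E(\m)}$ and $\overline{E(\m')}$ are disjoint, and Lemma~\ref{outside} gives $|\Xi|\le Ce^{(2f-2\sigma-\gamma)/h}$. If $\s$ belongs to only one of $\bj(\m)$ and $\bj(\m')$, one of $\chi,\chi'$ vanishes on $V'_\s$, and so does $\Xi$. If $\s$ belongs to both, then $\chi'=1-\chi$ and $\Xi=\pm\frac12\nabla(3v_\s^2-2v_\s^3)$ on $V_\s'$. Lemma~\ref{flux} concludes the proof.
\end{proof}

\subsection{Reduction to the matrices $\mmm_S$}

The elimination below is a variant, for a pair of forms, of the Schur complement method of \cite{Mi,LM,BLM}.

\begin{proposition}\label{reduc}
Counted with multiplicity, the $n_0$ small eigenvalues of $P$ are $0$ and numbers $he^{-2S/h}\nu\,(1+\ooo(\err))$, where $S$ runs over the finite values of $S(\m)$ and $\nu$ over the eigenvalues of $\mmm_S(h)$.
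\end{proposition}

\begin{proof}
With the contour of \eqref{Pi}, let $\mathcal R=\frac1{2i\pi}\int(P-z)^{-1}\frac{dz}z$. Then $\mathcal R=\ooo(h^{-1})$ and $\mathcal RP=1-\Pi$ on $\mathcal D(P)$. Hence
\begin{align*}
\<\Pi\psi_{\m'},\psi_\m\>&=\<\psi_{\m'},\psi_\m\>-\<\mathcal RP\psi_{\m'},\psi_\m\>,\\
\<P\Pi\psi_{\m'},\psi_\m\>&=\<P\psi_{\m'},\psi_\m\>-\<\mathcal RP\psi_{\m'},P^\dagger\psi_\m\>.
\end{align*}
By Proposition~\ref{inter}, these matrices are $G+\ooo(\err)$ and $h\Omega(K+\ooo(\err))\Omega$, with $\Omega=\diag(\Omega_\m)$. The first is invertible, so the $\Pi\psi_\m$ form a basis of $\Ran\Pi$. The small eigenvalues are therefore the roots of the determinant of
\begin{equation}\label{pencil}
h\Omega(K+\ooo(\err))\Omega-z(G+\ooo(\err)).
\end{equation}

Let $T_G$ and $T_K$ be the linear maps sending a vector $\xi$ supported in a set $\{S(\m)=S\}$ to the minimizers $\xi'$ in the definitions of $G_S$ and $K_S$. They are uniformly bounded, and
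\[
(1+T_G)^tG(1+T_G)=\diag(G_S),\qquad(1+T_K)^tK(1+T_K)=\diag(K_S).
\]
The entry $(\m,\m')$ of $T_G$ vanishes unless $S(\m)>S(\m')$, and that of $T_K$ vanishes unless $S(\m)<S(\m')$. So there are matrices $T_G',T_K'=\ooo(e^{-\gamma/h})$ with $\Omega T_G=T_G'\Omega$ and $\Omega T_K'=T_K\Omega$. The invertible matrix $\mathcal T=1+T_G+T_K'$ satisfies $\Omega\mathcal T=(1+T_K+T_G')\Omega$. Multiplying \eqref{pencil} by $\mathcal T^t$ on the left and by $\mathcal T$ on the right thus replaces $K$ and $G$ by $\diag(K_S)$ and $\diag(G_S)$.

A further congruence by a block diagonal matrix, which commutes with $\Omega$, turns \eqref{pencil} into
\[
\Delta^{1/2}(1+E_1)\Delta^{1/2}-z(1+E_2),\qquad\varepsilon:=\|E_1\|+\|E_2\|=\ooo(\err),
\]
where $\Delta$ is diagonal with entries $0$ and $he^{-2S/h}\nu$. For $z\ne0$, multiply on both sides by $(\Delta+|z|)^{-1/2}$. The result is within $\varepsilon$ of $\diag\big((\Delta_\m-z)/(\Delta_\m+|z|)\big)$. So a nonzero root satisfies $|z-\Delta_\m|\le\varepsilon(\Delta_\m+|z|)$ for some $\m$, and all the roots lie in the union of the discs $|z-\Delta_\m|\le4\varepsilon\Delta_\m$. One of these discs is the isolated point $0$.

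The same holds with $tE_1,tE_2$, $t\in[0,1]$. By continuity, each component of the union contains as many roots as centers. The component of $\Delta_\m$ has diameter $\ooo(\varepsilon\Delta_\m)$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The eigenvalues of $\mmm_S(h)$ tend to the $z(\m)>0$. So the rough case of Proposition~\ref{reduc} gives \eqref{EK}.

Assume \eqref{Taylor} on $\uuu^{(0)}\cup\vvv^{(1)}$. Then $\kappa_\s,Z_\n\in\sss_0$ by Lemmas~\ref{local} and~\ref{laplace}. The real symmetric matrix $\mmm_S$ is an analytic function of the $\kappa_\s$ and $Z_\n$ near the values \eqref{lead}. By Lemma~\ref{rellich}, its eigenvalues can be labeled as real functions $\nu(\m,\cdot)\in\sss_0$ with leading terms $z(\m)$. The regular case of Proposition~\ref{reduc} gives $a(\m,h)=\nu(\m,h)/z(\m)+\ooo(\eee_C(h))$, which implies \eqref{rem}. \qed

\section{Optimality}\label{s6}

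We prove Theorem~\ref{opt}. Assume $\m=0$ and $f(\m)=0$. Let $\Theta$ be $C^2$ for small $t>0$, with $\Theta(t)$, $\Theta'(t)$ and $t\Theta''(t)$ tending to $0$ as $t\to0$. After multiplication by a cutoff equal to $1$ near $0$, we may assume that $|\Theta'|\le1/2$ and that $\Theta$ is supported in an arbitrarily small interval $[0,\delta]$. Set
\[
\widetilde f=f+\Theta(f)\ \text{ in }V_\m,\qquad\widetilde f=f\ \text{ elsewhere},\qquad\widetilde P=d_{\widetilde f}^*Ad_{\widetilde f}+b\cdot d_{\widetilde f}.
\]
Then $\widetilde f\in C^2$ has the same $2$-jet as $f$ at $\m$, and $\nabla\widetilde f=(1+\Theta'(f))\nabla f$ in $V_\m$. Since $b$ is independent of $h$, \eqref{gibbs2} gives $\div b=b\cdot\nabla f=0$, and so $b\cdot\nabla\widetilde f=0$. The function $c^0$ is multiplied by a factor in $[1/4,9/4]$. Thus $\widetilde P$ is a modification of $P$.

The two operators have the same analytic coefficients near the saddle points. We apply Proposition~\ref{reduc} with the infinite scale $M_n=1$, for which $\err=\ooo(e^{-\gamma/h})$. Denoting by $Z$ and $\widetilde Z$ the integrals \eqref{Z} at $\m$, we get
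\begin{equation}\label{ratio}
\widetilde\lambda/\lambda=(Z/\widetilde Z)\big(1+\ooo(e^{-\gamma/h})\big).
\end{equation}

\subsection{Prescribing the expansion}

Let $w_j$ be a log-convex sequence with $w_0=1\le w_1$. The formal series $F=\sum F_jt^j$ with $F_0>0$ and $|F_j|\le C^{j+1}w_j$ are stable under products and real powers, and the series $tF(t)$ form a group under composition. Indeed, the coefficient of index $j$ of the result involves only the $F_k$ with $k\le j$, and these are bounded by $C(Cw_j^{1/j})^k$. After rescaling $t$ by $w_j^{1/j}$, the assertion is the usual one for convergent series with a fixed majorant.

By the analytic Morse lemma, the volume of $\{f<t\}\cap V_\m$ is $t^{d/2}F(t)$ for small $t>0$, with $F$ analytic and $F_0>0$. Hence
\begin{equation}\label{vol}
Z(h)\sim(2\pi)^{-d/2}\sum_j2^{-j}\,\Gamma(j+1+d/2)F_jh^j .
\end{equation}
By \eqref{ratio}, we need $\widetilde Z$ to have the expansion $Za/(1+\sum\alpha_jh^j)$. By Theorem~\ref{main} and the preceding paragraph, the coefficients of this series are $\ooo(C^jj!M_{2j})$. So it has the form \eqref{vol} for a series $\widetilde F$ with $\widetilde F_0=F_0$ and $\widetilde F_j=\ooo(C^jM_{2j})$. The formal equation
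\[
\tilde t\,\widetilde F(\tilde t)^{2/d}=t\,F(t)^{2/d}
\]
then has a solution $\tilde t=t+\sum_{j\ge1}\theta_jt^{j+1}$ with $|\theta_j|\le C^jM_{2j}$.

Apply Lemma~\ref{borel} in one variable, at $h=0$ and with $p=2$, to $\sum\theta_jy^{2j+2}$. This yields an even function $\Theta(y^2)$, where $\Theta$ is admissible above and
\[
\Big|\Theta'(t)-\sum_{2j<n}(j+1)\theta_jt^j\Big|\le C^{n}M_nt^{n/2}\qquad(n\geq1).
\]
For $2j<n$, the Taylor remainder of order $n$ of the analytic function $f^j$ is at most $C^n|x|^n$, and $M_{2j}\le M_n$. So $\Theta'(f)\in\sss_0$, and $\widetilde P$ satisfies \eqref{Taylor}. To all orders, the volume of $\{\widetilde f<\tilde t\}\cap V_\m$ is $t^{d/2}F(t)=\tilde t^{d/2}\widetilde F(\tilde t)$. Thus $\widetilde Z$ has the required expansion, which proves $i)$.

\subsection{Lower bounds for the remainder}

Suppose that $\Theta\ge0$, that $\Theta$ is increasing near $0$, and that $\Theta(4\rho^2)\ge\rho^2\omega(\rho)$ for small $\rho$, with $0<\omega\le1$. For $\sqrt h\le\rho\le\rho_0$ with $\rho_0$ small, the shell $\{4\rho^2\le f\le5\rho^2\}\cap V_\m$ has volume at least $\gamma h^{d/2}$. On it, $1-e^{-2\Theta(f)/h}\ge\omega(\rho)/2$. Therefore $1-\widetilde Z/Z\ge\gamma\omega(\rho)e^{-10\rho^2/h}$. Taking $\rho$ small and fixed shows that the error in \eqref{ratio} is negligible compared with $1-\widetilde Z/Z$. Hence, for small $h$,
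\begin{equation}\label{lower}
\forall\rho\in[\sqrt h,\rho_0],\qquad|\widetilde\lambda/\lambda-1|\ge\gamma\,\omega(\rho)e^{-10\rho^2/h}.
\end{equation}

For $ii)$, let $\omega(\rho)=\inf_{n\in\nnn}M_n\rho^n$ and define $\Theta$ near $0$ by $t\Theta''(t)=\omega(\sqrt t)$, $\Theta(0)=\Theta'(0)=0$. Then
\[
\Theta(4t)\ge\int_t^{2t}(4t-y)\,\omega(\sqrt y)\,\frac{dy}y\ge t\,\omega(\sqrt t),\qquad0\le\Theta'(t)\le\frac2nM_nt^{n/2}\quad(n>0).
\]
So \eqref{lower} applies, and $\nabla\widetilde f-\nabla f\in\sss_1$ has a null expansion. For a finite scale, take $\rho=\sqrt h$, for which $\omega(\rho)=h^{r/2}$.

For an infinite scale, let $n$ be the largest integer such that $\tau_n\sqrt{nh}\le1$, and take $\rho=\max(\sqrt{nh},1/\tau_{n+1})$. Then $nh\le\rho^2\le(n+1)h$ and $1/\tau_{n+1}\le\rho\le1/\tau_n$. Thus $\omega(\rho)=M_n\rho^n$, and $\rho\to0$ as $h\to0$. The right side of \eqref{lower} is at least $\gamma M_n(nh)^{n/2}e^{-10(n+1)}$, which proves $ii)$.

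For $iii)$, choose $\Theta'$ concave, increasing, $C^1$ for $t>0$ and tending to $0$ at $0$, with $\Theta'(h)\ge\sqrt{\beta(h)}$ for small $h$. Apply \eqref{lower} with $\omega(\rho)=\Theta'(\rho^2)$ and $\rho=\sqrt h$. \qed

\begin{remark}
The remainders in Corollary~\ref{cor} are also optimal within the usual H\"older and Gevrey classes. For a finite scale, $\Theta$ above is a multiple of $t^{1+r/2}$ near $0$, so $\widetilde f\in C^{r+2}$ near $\m$. For $s>1$, take $\Theta(t)=\exp(-t^{-1/(2s-2)})$. Cauchy's inequalities on complex balls of radius $\gamma|x|$ show that $\Theta(f)$ is flat at $\m$ and Gevrey of order $s$ near it. With $\omega(\rho)=\exp(-\rho^{-1/(s-1)})$ and $\rho=h^{(s-1)/(2s-1)}$, \eqref{lower} gives $|\widetilde\lambda/\lambda-1|\ge\gamma\exp(-11h^{-1/(2s-1)})$.
\end{remark}

\appendix

\section{Calculus in the classes $\sss_p$}

The lemmas below adapt standard arguments on analytic and Gevrey symbols (see \cite{Sj}) to Definition~\ref{scale}. For a finite scale it is enough to prove \eqref{Sp} for $n=r$, and for an infinite scale it is enough to take $n\ge1$. Log-convexity gives $M_kM_{n-k}\le M_n$ and $M_k\le M_n^{k/n}$ for $k\le n$. Evaluating \eqref{Sp} at $(tx,t^2h)$ and letting $t\to0$, we get, for all $x$ and all $h\ge0$,
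\begin{equation}\label{gk}
|g_k|\le C^{k+1}M_k\varrho_k^{p+k}.
\end{equation}
We also use the elementary bound
\begin{equation}\label{moment}
\int(|y|+\sqrt{n+1})^{m}e^{-\gamma|y|^2}dy\le C^{n+1}(n+1)^{m/2}\qquad(0\le m\le2n+2).
\end{equation}

\begin{lemma}\label{product}
If $g\in\sss_p$ and $g'\in\sss_q$, then $gg'\in\sss_{p+q}$, with the product expansion.
\end{lemma}

\begin{proof}
The remainder of order $n$ is $\sum_{k<n}g_k\big(g'-\sum_{j<n-k}g_j'\big)+\big(g-\sum_{k<n}g_k\big)g'$. Apply \eqref{Sp} and \eqref{gk}.
\end{proof}

\begin{lemma}\label{compose}
Let $\delta\in]0,1]$ and $n,\theta>0$. Let $F$ be holomorphic, with $|F|\le1$, on the ball $\{|\zeta|<\delta\}$ of some $\C^m$. Suppose that $|\zeta|\le\delta/2$, that $|\zeta_k|\le\theta^k$ for $1\le k<n$, and that $|\zeta-\sum_k\zeta_k|\le\theta^n$. Let $F_k$ be the coefficient of $t^k$ in $F(\sum_jt^j\zeta_j)$. Then, with $C$ depending only on $\delta$,
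\[
|F_k|\le(4\theta/\delta)^k,\qquad\Big|F(\zeta)-\sum_{k<n}F_k\Big|\le C^{n+1}\theta^n .
\]
The first bound does not use the assumptions on $\zeta$.
\end{lemma}

\begin{proof}
Let $\vartheta=4\theta/\delta$. For $|t|\le1/\vartheta$ we have $|\sum t^j\zeta_j|\le\delta/3$, so $|F_k|\le\vartheta^k$ by Cauchy's inequality. If $\vartheta\le1/2$, then $|F(\sum\zeta_j)-\sum_{k<n}F_k|\le2\vartheta^n$, and $F$ is $C$-Lipschitz on the ball of radius $\delta/2$. If $\vartheta>1/2$, the quantity to be estimated is at most $1+\sum_{k<n}\vartheta^k\le3(2\vartheta)^n$.
\end{proof}

\begin{lemma}\label{laplace}
Let $g\in\sss_p$ with $p\in\{0,1\}$, and let $\Phi\in\sss_2$ be real, with $\Phi_0=Qx\cdot x$ and $Q>0$. For a small ball $V$ around $0$, small $h$ and all $n\in\nnn$,
\[
\Big|h^{-(d+p)/2}\int_Vg\,e^{-\Phi/h}dx-\sum_{k<n}h^{k/2}\int_{\R^d}\mathcal P_k(y)e^{-Qy\cdot y}dy\Big|\le C^{n+1}M_n((n+1)h)^{n/2}.
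\]
Here $\mathcal P_k$ is a polynomial with the parity of $p+k$, determined by the $g_j$, $j\geq0$, and the $\Phi_j$, $j\ge1$. In particular, for $p=0$ the normalized integral belongs to $\sss_0$.
\end{lemma}

\begin{proof}
Choose $\delta$ such that $\delta\varrho_0^2\le\frac12Qx\cdot x+2h$. For fixed $(x,h)$, set
\[
\zeta=(\zeta',\zeta'')=\Big(\frac{g-g_0}{\varrho_0^p},\frac{\Phi-\Phi_0}{\varrho_0^2}\Big),\quad\zeta_k=\Big(\frac{g_k}{\varrho_0^p},\frac{\Phi_k}{\varrho_0^2}\Big),\quad F(\zeta)=(g_0+\varrho_0^p\zeta')e^{-\zeta''\varrho_0^2/h}.
\]
Then $ge^{-\Phi/h}=F(\zeta)e^{-\Phi_0/h}$, and $|F|\le C\varrho_0^pe^{\Phi_0/2h}$ on the ball of radius $\delta$. Since $\varrho_k\le\sqrt{k+1}\,\varrho_0$, Lemma~\ref{compose} applies with $\theta=CM_n^{1/n}\varrho_n$ when $V$ and $h$ are small. It gives
\[
\Big|\one_Vge^{-\Phi/h}-\sum_{k<n}F_ke^{-\Phi_0/h}\Big|\le C^{n+1}M_n\varrho_n^{p+n}e^{-\Phi_0/2h}
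\]
on $V$. Outside $V$, $\theta$ is bounded below, and the same inequality follows from the bound on $F_k$. Each $F_k$ is a polynomial in $x$, $h$, $1/h$ of weight $p+k$, so $F_k(\sqrt hy,h)=h^{(p+k)/2}\mathcal P_k(y)$ with $\mathcal P_k$ as stated. We integrate and use \eqref{moment}.
\end{proof}

The next lemma is a version of the Borel--Ritt summation.

\begin{lemma}\label{borel}
Let the scale be infinite and $p\ge1$. Let $g_k$, $k\ge1$, be polynomials with $|\partial_x^\alpha g_k|\le C^kM_k\varrho_k^{p+k-|\alpha|}$ for $|\alpha|\le2$. There is a function $g(x,h)$, defined for $h\ge0$ and $C^2$ in $x$, such that
\[
\forall n\ge1,\ \forall|\alpha|\le2,\qquad\Big|\partial_x^\alpha\Big(g-\sum_{k<n}g_k\Big)\Big|\le C^nM_n\varrho_n^{p+n-|\alpha|}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\{|x|<2\})$ be even and equal to $1$ for $|x|\le1$. Set $g=\sum_k\chi_kg_k$, where $\chi_k=\chi(L\tau_kx)\one_{L\tau_k\sqrt{(k+1)h}\le1}$ and $L$ is large. On $\supp\chi_k$ we have $L\tau_k\varrho_k\le3$. So $\chi_kg_k$ and $(1-\chi_k)g_k$ satisfy the same bounds as $g_k$, with $C$ independent of $L$.

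For $k\ge n$, we use $M_k\le M_n\tau_k^{k-n}$ and $(\varrho_k/\varrho_n)^{p+n}\le e^{p(k-n)}$ to get
\[
|\partial^\alpha(\chi_kg_k)|\le C^k(3e^p/L)^{k-n}M_n\varrho_n^{p+n-|\alpha|}.
\]
This is summable over $k\geq n$ if $L$ is large enough. For $k<n$, we have $L\tau_k\varrho_k\ge1$ on $\supp(1-\chi_k)$ and $M_k\tau_k^{n-k}\le M_n$. Hence $|\partial^\alpha((1-\chi_k)g_k)|\le C^kL^{n-k}M_n\varrho_n^{p+n-|\alpha|}$. Adding these bounds gives the lemma.
\end{proof}

\begin{lemma}\label{rellich}
The functions of $h$ alone in $\sss_0$ are stable under composition with maps that are analytic near their leading terms. If a real symmetric matrix $\mmm(h)$ has its entries in $\sss_0$, its eigenvalues can be labeled so as to belong to $\sss_0$.
\end{lemma}

\begin{proof}
For a scale $w$, let $\mathcal C(w)$ be the class defined by $|g-\sum_{2j<n}c_jh^j|\le C^{n+1}w_nh^{n/2}$ for small $h$. The functions of $h$ in $\sss_0$ form the class $\mathcal C(w)$, with $w=M$ for a finite scale and $w_n=M_n\sqrt{n!}$ for an infinite one. We prove both statements for every $\mathcal C(w)$. The first is Lemma~\ref{compose}, with $\zeta_{2j}=c_jh^j$, $\zeta_{2j+1}=0$ and $\theta=Cw_n^{1/n}\sqrt h$.

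For the second, we follow the reduction process of \cite[Chapter II]{Ka} and argue by induction on the size of $\mmm$. If all the coefficients of its expansion are scalar, each eigenvalue has that scalar expansion, with the same remainder bounds. Otherwise $\mmm=p(h)+h^q\mmm'$, where $p$ is a scalar polynomial and the leading term $\mmm'_0$ is not scalar. The entries of $\mmm'$ lie in $\mathcal C(w')$, where $w'_n=w_{n+2q}/w_{2q}$; for a finite scale, $r$ becomes $r-2q>0$.

For a symmetric matrix $N$ near $\mmm_0'$, the Riesz projectors and the Gram--Schmidt process provide an orthogonal matrix, analytic in $N$, which conjugates $N$ to a block diagonal matrix with at least two blocks. By the first statement, the blocks obtained from $\mmm'(h)$ have entries in $\mathcal C(w')$. By induction, their eigenvalues $\nu'$ lie in $\mathcal C(w')$. Then $p+h^q\nu'\in\mathcal C(w)$.
\end{proof}

\end{document}
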